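# A short constructive proof that AB5 implies AB4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaten proved in homotopy type theory that modules over a ring form a Grothendieck category satisfying AB4, and that AB5 implies AB4 in every abelian category. The difficulty is that the index set of a coproduct need not have decidable equality. The known solution, which goes back to Harting, replaces finite subsets by a filtered category of finite multisets. We show that this replacement is unnecessary. The classical proof by subsets works once one observes that adding one index to a coproduct is itself a directed colimit, with at most two terms. The proof uses no combinatorics of finite sets, and needs exactness only for colimits over directed sets.

## 1. Introduction

We work in homotopy type theory [HoTT], without excluded middle or choice. Following [Fla, §3.1], an abelian category satisfies

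- **AB3** if it has coproducts indexed by arbitrary small sets;
- **AB4** if it satisfies AB3 and coproducts of monomorphisms are monomorphisms;
- **AB5** if it satisfies AB3 and colimits over small filtered precategories preserve finite limits.

It is *Grothendieck* if it satisfies AB5 and has a specified generator. We reprove the main results of [Fla, §§3.2–3.3].

**Theorem A.** *Let $\mathcal A$ be an abelian category satisfying AB3 in which colimits over directed sets preserve kernels, for instance one satisfying AB5. For every set $X$, the functor $\bigoplus_X:\mathcal A^X\to\mathcal A$ preserves finite limits. In particular, $\mathcal A$ satisfies AB4.*

**Theorem B.** *For every ring $R$, the category of $R$-modules is Grothendieck, and its set-indexed coproducts preserve finite limits. In particular, it satisfies AB3, AB4 and AB5.*

### Previous proofs

Classically, AB5 implies AB4 [Gro] because a coproduct is the directed colimit of its finite subsums. Constructively, the finite subsets of $X$ need not be directed: a finite subset containing $x$ and $y$ would decide whether $x=y$.

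Harting [Har] overcame this for abelian groups in an elementary topos with a natural numbers object. Blechschmidt [Ble] noted the extension to modules, referring to the constructive direct sums of Mines, Richman and Ruitenburg [MRR, p. 54]. Flaten adapted Harting's method to prove Theorem A under the hypothesis AB5. The method has three stages.

1. Form the category $HX$ whose objects are maps $\{1,\dots,n\}\to X$ and whose morphisms are commuting triangles.
2. Prove that $HX$ is filtered, following Johnstone and Wraith [JW, Lemma 4.4]. To handle parallel arrows, one shows that coequalisers of finite sets are finite: the generated equivalence relation is decidable, and its classes can be enumerated.
3. Extend a family on $X$ to a diagram on $HX$ by summing over fibres. Check that this extension preserves limits and leaves the colimit unchanged.

The most concise account we know is Wärn's sketch for abelian groups [Wär, end of §2]. It takes the same route and quotes the finite cocompleteness of finite sets for stage 2.

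### What is new

We use the subsets $\{x_1,\dots,x_n\}$ of $X$, where repetitions are allowed. These are plainly directed. What is missing from the classical proof is then one induction step, from $S$ to $S\cup\{x\}$, which classically is a case distinction on whether $x\in S$. We replace the case distinction by the formula

$$
\bigoplus_{S\cup\{x\}}A\;=\;\operatorname{colim}\Bigl(\ \bigl(\bigoplus_S A\bigr)\oplus A_x\ \dashrightarrow\ \bigoplus_S A\ \Bigr),
$$

in which *the arrow and its target are present if $x\in S$*. The index set is directed whether or not we can decide $x\in S$. Both terms are left exact in $A$ by induction, so AB5 completes the step.

Thus one two-term colimit replaces the category $HX$, the proof that it is filtered, and the sums over fibres. The proof of Theorem A never tests an equality, forms a quotient of a finite set, or uses an index category with distinct parallel arrows. This is also why it needs AB5 only for directed sets.

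The ingredients are familiar. Induction on finitely enumerated (Kuratowski-finite) subsets is standard; see [dJ, Lemma 4.2.11]. Directed families indexed by $1+P$, for a proposition $P$, are a standard tool of constructive domain theory; see de Jong and Escardó [dJE]. To our knowledge, the displayed formula and the resulting proof of Theorem A are new.

For Theorem B, Section 4 checks AB3 and AB5 by the textbook arguments. We claim no novelty for these, and include them to make the proof self-contained. They avoid the Eilenberg–Mac Lane spaces, final functors and sifted colimits used in [Fla].

## 2. Conventions

Index sets, rings and modules belong to a fixed universe of small types. A subset of $X$ is a family of small propositions on $X$. "There exists" and "or" are propositionally truncated. Categories are univalent, so limits and colimits are unique when they exist.

A precategory is *filtered* if it is inhabited, any two objects map to a common object, and any two parallel arrows become equal after postcomposition with some arrow. A *directed set* is an inhabited preordered set in which any two elements have an upper bound. It is in particular a filtered precategory. Under AB3, colimits over directed sets exist, as cokernels of maps between coproducts.

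We use the usual gluing of functions. Let $(H_y)_{y\in X}$ be a family of sets. Sections $g$ over $S$ and $h$ over $T$ that agree on $S\cap T$ have a unique common extension to $S\cup T$. Indeed, for $y\in S\cup T$ there is a unique element of $H_y$ that equals $g_y$ if $y\in S$ and equals $h_y$ if $y\in T$. This assertion is a proposition, so it can be checked by cases, and unique choice [HoTT, §3.9] gives the extension.

## 3. Proof of Theorem A

The main lemma does not involve abelian categories.

**Lemma.** *Let $\mathcal C$ be a category with set-indexed coproducts, and let "good" be a property of its objects. Suppose that*

- *the initial object is good;*
- *the coproduct of two good objects is good;*
- *every colimit of good objects over a directed set is good.*

*Then the coproduct of any family $(C_y)_{y\in X}$ of good objects, indexed by a set $X$, is good.*

**Proof.** For $S\subseteq X$, write $C_S=\coprod_{y\in S}C_y$, with injections $\iota_y$. A map $g:C_S\to M$ is the same as a family of maps $(g_y:C_y\to M)_{y\in S}$.

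*Step 1. If $C_S$ is good and $x\in X$, then $C_{S\cup\{x\}}$ is good.*

Let
$$J=\{0\}\cup\{1\mid x\in S\},$$
that is, the type $\mathbf 1+(x\in S)$, ordered by $0\le 1$. It contains $0$, and any two of its elements are comparable, so it is directed. Define a diagram on $J$ by
$$
D_0=C_S\sqcup C_x,\qquad D_1=C_S,\qquad [\mathrm{id},\iota_x]:D_0\to D_1 .
$$
The arrow has to be defined only under the assumption $x\in S$, and then $\iota_x:C_x\to C_S$ is available. Every object of this diagram is good.

A cocone from $D$ to $M$ consists of a map $[g,h]:C_S\sqcup C_x\to M$ and, if $x\in S$, a map $k:C_S\to M$ satisfying $k=g$ and $k\iota_x=h$. So a cocone is just a pair $(g,h)$ such that
$$x\in S\ \Longrightarrow\ g_x=h .$$
Since $X$ is a set, $\{x\}=\{y\mid x=y\}$ is a subset, and a family on it is the same as its value at $x$. The displayed condition says that the families $g$ on $S$ and $h$ on $\{x\}$ agree on $S\cap\{x\}$. By gluing, cocones therefore correspond to maps $C_{S\cup\{x\}}\to M$, naturally in $M$. Hence $C_{S\cup\{x\}}$ is the colimit of $D$, and it is good.

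*Step 2. $C_X$ is good.*

For a list $\ell$ of elements of $X$, define its subset of entries by
$$|[\,]|=\varnothing,\qquad |x::\ell|=|\ell|\cup\{x\}.$$
The object $C_\varnothing$ is initial, so every $C_{|\ell|}$ is good by Step 1 and induction on $\ell$.

Preorder the set of lists by $\ell\le\ell'$ if $|\ell|\subseteq|\ell'|$. It is inhabited and concatenation gives upper bounds, so it is directed. The objects $C_{|\ell|}$, with the maps induced by inclusions, form a diagram with a cocone to $C_X$.

This cocone is universal. Given any cocone $(g^\ell:C_{|\ell|}\to M)$, a factorisation $g:C_X\to M$ must have components $g_y=g^{[y]}_y$. These components do give a factorisation, because $y\in|\ell|$ implies $[y]\le\ell$ and hence $g^\ell_y=g^{[y]}_y$. So $C_X$ is a directed colimit of good objects, and it is good. ∎

**Proof of Theorem A.** Let $\mathcal C$ be the category of diagrams $K\to A\to B$ in $\mathcal A$. Its coproducts and directed colimits are computed termwise. Call such a diagram good if the first arrow is a kernel of the second.

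The zero diagram is good. A sum of two good diagrams is good, because binary sums are products and products commute with kernels. Directed colimits of good diagrams are good by hypothesis. By the Lemma, $\bigoplus_X$ preserves kernels.

The functor $\bigoplus_X$ is additive, as one sees on each summand. An additive functor preserves finite products. If it also preserves kernels, then it preserves equalisers $\ker(f-g)$, and hence all finite limits. Finally, monomorphisms are the maps with zero kernel, so AB4 holds. ∎

## 4. Proof of Theorem B

By Theorem A, it suffices to show that $R$-modules form a Grothendieck category. We use set quotients and their effectiveness: two elements have the same class modulo an equivalence relation exactly when they are related [HoTT, §§6.10 and 10.1].

**Abelian structure and generator.** Modules form a univalent category by the structure identity principle [HoTT, §9.8]. Finite biproducts, kernels and cokernels are the usual cartesian products, submodules and quotients. For $f:M\to N$, effectiveness shows that $M/\ker f\to\ker(\operatorname{coker}f)$ is bijective, hence an isomorphism. So the category is abelian.

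The module $R$ is a generator. If two maps out of $M$ agree after precomposition with every linear map $R\to M$, then they agree at each $a\in M$: take the map $r\mapsto ra$.

**AB3.** Given modules $(A_x)_{x\in X}$, form the inductive type of terms built from symbols $\langle x,a\rangle$, with $a\in A_x$, using $0$, $+$ and scalar multiplication. Take its set quotient by the congruence inductively generated by the module axioms and
$$
\langle x,a+a'\rangle\approx\langle x,a\rangle+\langle x,a'\rangle,
\qquad
\langle x,ra\rangle\approx r\langle x,a\rangle .
$$
The operations have finite arity, so they descend to the quotient and make it a module. Linear maps $g_x:A_x\to M$ define an evaluation of terms that respects the congruence. This gives the unique linear map from the quotient to $M$ sending each $\langle x,a\rangle$ to $g_x(a)$. So the quotient is the coproduct.

**AB5.** Let $I$ be a small filtered precategory. We need one observation.

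> $(*)$ Given $i\xrightarrow{u}k\xleftarrow{v}j$ and $i\xrightarrow{u'}k'\xleftarrow{v'}j$, there exist $w,w'$ with $wu=w'u'$ and $wv=w'v'$.

To see this, map $k$ and $k'$ to a common object. Then postcompose to make the two arrows out of $i$ equal, and again for the two arrows out of $j$. As a special case, any two arrows with the same source can be completed to a commuting square.

Let $M$ be a diagram of modules on $I$, and write $ua$ for $M(u)(a)$. For $a\in M_i$ and $b\in M_j$, put $a\sim b$ if there exists $i\xrightarrow{u}k\xleftarrow{v}j$ with $ua=vb$. This relation is reflexive and symmetric. It is also transitive: if $ua=vb$ and $u'b=v'c$, take $w,w'$ with $wv=w'u'$, and then $wua=w'v'c$.

Let $L$ be the set quotient of $\sum_i M_i$ by $\sim$, and write $[a]$ for the class of $a$. Since $[ua]=[a]$, any finitely many elements of $L$ have representatives in a single $M_i$. Define
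$$
0=[0],\qquad r[a]=[ra],\qquad [a]+[a']=[a+a']\qquad(a,a'\in M_i).
$$
The first two expressions are clearly independent of $i$ and of the representative. For the third, suppose $a\sim b$ and $a'\sim b'$ with $b,b'\in M_j$. By $(*)$, a single pair $u,v$ witnesses both relations, and then $u(a+a')=v(b+b')$. So unique choice defines the operations.

The module axioms hold in $L$ because each instance can be checked in one $M_i$. A cocone of linear maps respects $\sim$, so it induces a unique function on $L$, which is linear for the same reason. Thus $L=\operatorname{colim}M$. By effectiveness, for $a\in M_i$,
$$
[a]=0\quad\Longleftrightarrow\quad ua=0\ \text{ for some }u:i\to k. \tag{1}
$$

Now let $f:M\to N$ be a map of diagrams, with termwise kernel $K$. By (1), the map $\operatorname{colim}K\to\operatorname{colim}M$ is injective. Its image lies in the kernel of $\operatorname{colim}f$. Conversely, suppose $[f_i(a)]=0$. By (1), there is $u:i\to k$ with $f_k(ua)=uf_i(a)=0$. Hence $[a]=[ua]$ comes from $K_k$.

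So the additive functor $\operatorname{colim}_I$ preserves kernels, and therefore finite limits. This proves AB5 and completes the proof of Theorem B. ∎

## 5. Remarks

**Step 1 in terms of elements.** Let $f_y:A_y\to B_y$ be injective module maps, and suppose that the induced map $A_S\to B_S$ of sums over $S$ is injective. Take an element of $A_{S\cup\{x\}}$ that maps to zero in $B_{S\cup\{x\}}$, and represent it by $z\in A_S\oplus A_x$. Applying (1) to the directed set $J$ gives two cases. Either $f(z)$ is already zero in $B_S\oplus B_x$, and then $z=0$. Or $x\in S$, and then $S\cup\{x\}=S$ and the hypothesis applies. We never decide whether $x\in S$, because the vanishing of the element supplies the case distinction we need.

**Indexing by arbitrary types.** The construction given for AB3 does not use that $X$ is a set. For any small type $X$, it provides a left adjoint to the constant-family functor on modules. This left adjoint is additive, so it preserves finite products. Together with Theorems A and B, this recovers the results on colimits of modules that [Fla, §4] interprets in an $\infty$-topos; we do not revisit that interpretation. Left exactness does require $X$ to be a set, as used in Step 1: it fails for $X=B(\mathbb Z/2)$ [Fla, §3.2].
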